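\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp lifespan of smooth solutions to quadratic quasilinear wave systems
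with small weakly decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the 3D quadratic quasilinear wave system
$\square_{c_i}u^i=h^{\alpha\beta}_{ij}(\p u)\p^2_{\alpha\beta}u^j+F^i(\p u)$,
rapidly decaying data of size $\ve$ give a solution up to the John--Klainerman time
$e^{\kappa/\ve}$. We determine how much decay this requires and what happens with less.
Suppose that $\sum_{|a|\le N}\|\w{x}^\mu\nabla^a\p u(0)\|_{L^2}\le\ve$, with $N$ large
depending on $\mu$. Then the bound $T_\ve\ge e^{\kappa/\ve}$ holds for all such systems and data
if and only if $\mu>1$. For $0<\mu<1$ we prove $T_\ve\ge\kappa\ve^{-2/(1-\mu)}$, and this is
optimal up to the constant, in particular for the irrotational compressible Euler equations.
For $\mu=1$ the optimal bound for semilinear systems is $\exp(\kappa\ve^{-2/3})$.
We also find the sharp 2D lifespan for every positive $\mu\ne\frac12$, and show that the threshold for
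global existence in 4D is $\mu=\frac12$. The proofs start from the localized $L^\infty-L^2$
estimate which Gao, Li and Yin derived from Huygens' principle for cubic systems.

\medskip\noindent
\textbf{Keywords.} Quasilinear wave system, weakly decaying data, sharp lifespan,
weighted Strichartz estimate, Huygens' principle, compressible Euler equations
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

This paper studies the lifespan of small solutions to the quadratic quasilinear wave system
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\square_{c_i}u^i=\sum_{j=1}^m\sum_{\alpha,\beta=0}^n
h^{\alpha\beta}_{ij}(\p u)\,\p^2_{\alpha\beta}u^j+F^i(\p u),
\qquad (t,x)\in[0,\infty)\times\R^n,\quad 1\le i\le m,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x).
\end{aligned}
\right.
\end{equation}
Here $n\in\{2,3,4\}$, $\p=(\p_t,\nabla)$ and $\square_{c_i}=\p_t^2-c_i^2\Delta$ with $c_i>0$.
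The real functions $h^{\alpha\beta}_{ij}$ and $F^i$ are smooth and satisfy
\begin{equation}\label{sym}
h^{\alpha\beta}_{ij}=h^{\beta\alpha}_{ij}=h^{\alpha\beta}_{ji},\qquad
h^{\alpha\beta}_{ij}(0)=0,\qquad F^i(v)=O(|v|^2)\quad\text{as }v\to0.
\end{equation}
No null condition is imposed. The data satisfy, for an integer $N\ge6$,
\begin{equation}\label{data}
\|(\nabla u_0,u_1)\|_{H^{N,\mu}}\le\ve,\qquad\text{where}\quad
\|g\|_{H^{N,\mu}}=\sum_{|a|\le N}\|\w{x}^\mu\nabla^ag\|_{L^2(\R^n)}.
\end{equation}
The lifespan $T_\ve$ is the supremum of those $T$ for which \eqref{eq} has a solution with
$\p u\in C([0,T];H^N)\cap C^1([0,T];H^{N-1})$.

For rapidly decaying data the classical lower bounds for $T_\ve$ are $\kappa\ve^{-2}$,
$e^{\kappa/\ve}$ and $\infty$ in dimensions $2$, $3$ and $4$. We ask for which $\mu$ they
remain true, and what replaces them for smaller $\mu$. In the next two theorems
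$N\ge N_0(n,\mu)$ is fixed, $\ve$ is sufficiently small, and $\kappa>0$ depends only on $\mu$, $N$
and the system.

\begin{theorem}\label{thm1}
Let $n=3$ and assume \eqref{sym}--\eqref{data}.
\begin{itemize}
\item[(1)] If $0<\mu<1$, then $T_\ve\ge\kappa\,\ve^{-\frac{2}{1-\mu}}$.
\item[(2)] If $\mu>1$, then $T_\ve\ge e^{\kappa/\ve}$.
\item[(3)] If $\mu=1$ and the system is semilinear ($h\equiv0$), then $T_\ve\ge\exp(\kappa\ve^{-2/3})$.
\end{itemize}
In each case $\|\p u(t)\|_{H^N}\le C\ve$ up to the stated time.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{sym}--\eqref{data}.
\begin{itemize}
\item[(1)] If $n=2$ and $0<\mu<\frac12$, then $T_\ve\ge\kappa\,\ve^{-\frac4{3-2\mu}}$.
\item[(2)] If $n=2$ and $\mu>\frac12$, then $T_\ve\ge\kappa\,\ve^{-2}$.
\item[(3)] If $n=4$ and $\mu>\frac12$, then $T_\ve=\infty$, and there is a solution $u^\infty$
of $\square_{c_i}u^{\infty,i}=0$ such that $\|\p(u-u^\infty)(t)\|_{H^{N-1}}\to0$ as $t\to\infty$.
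\end{itemize}
In each case $\|\p u(t)\|_{H^N}\le C\ve$ up to the stated time.
\end{theorem}

The third theorem gives the upper bounds.

\begin{theorem}\label{thm3}
Let $m=1$, $c_1=1$, and fix any $N\ge6$. In each of the following cases, for all small $\ve$
there are data in $C_0^\infty(\R^n)$ which satisfy \eqref{data} and have the stated lifespan.
\begin{itemize}
\item[(1)] Let $F\equiv0$ and suppose that the null condition fails, that is,
\begin{equation}\label{nonnull}
\sum_{\alpha,\beta,\gamma=0}^n\frac{\p h^{\alpha\beta}}{\p v_\gamma}(0)\,
\xi_\alpha\xi_\beta\xi_\gamma\neq0\qquad\text{for some }\xi=(-1,\xi'),\ |\xi'|=1.
\end{equation}
If $n\in\{2,3,4\}$ and $0\le\mu<\frac{5-n}2$, then $T_\ve\le C\ve^{-\frac4{5-n-2\mu}}$.
\item[(2)] For $\square u=(\p_tu)^2$, one has $T_\ve\le\exp(C\ve^{-2/3})$ if $(n,\mu)=(3,1)$,
and $T_\ve\le C\ve^{-2}|\ln\ve|^{-1}$ if $(n,\mu)=(2,\frac12)$.
\end{itemize}
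\end{theorem}

\begin{remark}
For the class \eqref{eq}--\eqref{data}, the John--Klainerman bound therefore holds exactly when $\mu>1$,
and the 2D bound $\kappa\ve^{-2}$ holds exactly when $\mu>\frac12$. Klainerman's 4D global existence
theorem holds for $\mu>\frac12$ and fails for $\mu<\frac12$. Every finite lower bound in Theorems
\ref{thm1}--\ref{thm2} is optimal up to the value of $\kappa$. For the two parts numbered (2) this is
classical (see \cite{Zhou}), and for the other parts it follows from Theorem \ref{thm3}.
\end{remark}

\begin{remark}
We do not determine the exact lifespan for quasilinear systems at $(n,\mu)=(3,1)$, for
$(n,\mu)=(2,\frac12)$ or $(3,0)$, or for $n=4$ and $\mu\le\frac12$. In particular, global existence
at $(n,\mu)=(4,\frac12)$ is not decided here. The value of $N_0$ given by the proofs grows like the
reciprocal of the distance from $\mu$ to the threshold, except in Theorem \ref{thm1} (3), where
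$N_0=6$.
\end{remark}

\begin{remark}\label{rem:source}
Our starting point is the work of Gao, Li and Yin \cite{GLY} on 3D \emph{cubic} systems. They observed
that, by the strong Huygens' principle, data supported in a ball of radius $R$ act on a given point
only through a piece of a sphere, of area $O(R^2)$. The $L^\infty-L^2$ estimate thus carries the
factor $R/t$ in place of $R^{3/2}/t$. Combining this with Strichartz estimates on dyadic pieces of the
data, they obtained weighted Strichartz estimates and global existence for every $\mu>0$.
Lemma \ref{lem:huy} below is their observation, in frequency localized form. For quadratic systems the
power of $R$ in this lemma fixes the exponents in Theorems \ref{thm1}--\ref{thm2}.
\end{remark}

\subsection{Applications of main results}

Consider the compressible Euler equations of a polytropic gas in $\R^n$, $n=2,3$:
\begin{equation}\label{euler}
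\p_t\varrho+\Div(\varrho\mathbf v)=0,\qquad
\p_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\varrho^{\gamma-2}\nabla\varrho=0,\qquad\gamma>1.
\end{equation}
A smooth flow with irrotational data has a potential $\phi$, with $\mathbf v=\nabla\phi$ and
$\varrho^{\gamma-1}=1-(\gamma-1)(\p_t\phi+\frac12|\nabla\phi|^2)$. It solves
\[
\square\phi=-2\nabla\phi\cdot\nabla\p_t\phi-\sum_{a,b=1}^n\p_a\phi\,\p_b\phi\,\p^2_{ab}\phi
-(\gamma-1)\Big(\p_t\phi+\frac12|\nabla\phi|^2\Big)\Delta\phi .
\]
This equation has the form \eqref{eq} with $F\equiv0$, and the sum in \eqref{nonnull} equals
$\gamma+1$. For small data, the $H^{N,\mu}$ norms of $(\varrho-1,\mathbf v)$ and of $\p\phi$ are
comparable. Theorems \ref{thm1}--\ref{thm3} thus give the order of the earliest time at which a
small sound wave can break down.

\begin{cor}
Let $N\ge N_0(n,\mu)$, and let $T^{E}_\ve$ be the infimum of the $H^N$ lifespans for \eqref{euler}
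over all irrotational data with $\|(\varrho-1,\mathbf v)(0)\|_{H^{N,\mu}}\le\ve$. For small $\ve$:
\begin{itemize}
\item[(A)] if $n=3$, then $T^E_\ve\approx\ve^{-\frac2{1-\mu}}$ for $0<\mu<1$, and
$T^E_\ve\ge e^{\kappa/\ve}$ for $\mu>1$;
\item[(B)] if $n=2$, then $T^E_\ve\approx\ve^{-\frac4{3-2\mu}}$ for $0<\mu<\frac12$, and
$T^E_\ve\ge\kappa\ve^{-2}$ for $\mu>\frac12$.
\end{itemize}
\end{cor}

\subsection{Previous results}

We group the earlier work according to the assumptions on the data.

\smallskip
\textbf{$\bullet$ Rapidly decaying data.} Almost global existence in 3D is due to John and Klainerman
\cite{JK}. For the bounds in the other dimensions see \cite{Kl,Hor}, and for 3D proofs without
Lorentz invariance see \cite{KS,KSS2}. Blowup is proved in \cite{John,Zhou,Ali}, and for
compressible fluids in \cite{Sid,Chr}.

\smallskip
\textbf{$\bullet$ Data with angular regularity.} Translations and rotations suffice for almost global
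existence in 3D \cite{KSS1,MS}, and radial data of low regularity are treated in \cite{HWY}.
Under \eqref{data} each rotation costs one power of $\w{x}$, and the nonradial quasilinear proofs
known to us use at least two. For semilinear equations with limited angular regularity, see
\cite{FW} and, in 4D, \cite{St2}.

\smallskip
\textbf{$\bullet$ Equations with a null condition.} In 3D, Pusateri and Shatah \cite{PS} obtain global
solutions using the weight $|x|^2$. Other reduced assumptions appear in \cite{HY,ZZ}. Gao and Yin
\cite{GY} prove global existence for irrotational Chaplygin gases with a weight of order larger than one.
This is the closest quadratic result that we know. These theorems rely on the null structure and do
not apply to \eqref{euler}.

\smallskip
\textbf{$\bullet$ Weakly decaying data.} An arbitrarily small weight gives global solutions for 3D
gravity water waves \cite{Zheng} and for 3D cubic wave systems \cite{GLY}. The latter paper also surveys
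the Klein--Gordon case and points out the lack of comparable results for wave equations. For
\eqref{eq}, the usual Strichartz estimates give $T_\ve\gtrsim\ve^{-4/3}$ in 2D and
$T_\ve\gtrsim\ve^{-2}|\ln\ve|^{-1}$ in 3D, with no use of the weight. We know of no better earlier
bound for general systems when $\mu\le\frac{n-1}2$.

\subsection{Sketch of the proofs}

By the energy inequality, the solution persists as long as
$\int_0^T\|\p u\|_{W^{1,\infty}}dt\le1$. Take $n=3$ and $0<\mu<1$. The part of the data at distance
$R$ from the origin has size $\ve R^{-\mu}$. On a time interval $t\approx\tau$, the free wave which it
generates contributes $\ve R^{1-\mu}$ to this integral by the estimate of \cite{GLY}, and about
$\ve R^{-\mu}\tau^{1/2}$ by the Strichartz estimate. The two bounds meet at $R=\tau^{1/2}$, which
suggests the condition $\ve T^{(1-\mu)/2}\ll1$. There are three obstacles to making this a proof.

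First, the 3D endpoint Strichartz estimate loses a logarithm, and the weighted version in
\cite{GLY} loses a small power. We insert the Huygens bound into the kernel of the $TT^*$ argument,
where it cuts off the singularity on the diagonal. This gives an estimate with no loss
(Lemma \ref{lem:str}). Related improvements are known under frequency localization \cite{KT} and
under angular regularity \cite{St1}.

Second, the weight must be carried along the nonlinear flow. In \cite{GLY} this costs a factor of
about $t^\mu$, which is repaid by two factors of the cubic term. A quadratic term cannot repay it. We use
the weight only at $t=0$, where it implies H\"older continuity of order $\mu$ under rotations and
dilations. This property propagates in the energy norm, because a rotated and dilated solution solves a
nearby system. The argument is a form of nonlinear interpolation \cite{Tar}.
Theorem \ref{thm:lin} then converts the H\"older continuity back into spatial localization of time
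averages of the profile.

Third, the H\"older bound is obtained only in the energy norm, and interpolating it with $H^N$ lowers its
exponent. Above the thresholds this is harmless. Below them it would destroy the sharp power of
$\ve$. There we subtract finitely many terms of the expansion of $u$ in powers of the data. The
remainder is as small in a high norm as the part of the data at distance $T^{1/2}$, and for it the
interpolation costs nothing.

Section \ref{sec2} contains the dyadic decomposition and the kernel bounds. The linear estimates are
proved in Section \ref{sec3} and the nonlinear ones in Section \ref{sec4}.
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec5}, \ref{sec6} and
\ref{sec7}.

\subsection{Notations}

\begin{description}
\item[$\blacktriangleright$] $\square_cw=(\square_{c_1}w^1,\dots,\square_{c_m}w^m)$ and
$\cV w=(\p w,\nabla\p w)$.
\item[$\blacktriangleright$] $S=t\p_t+x\cdot\nabla$ and $\Omega_{ab}=x_a\p_b-x_b\p_a$. A product of
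$|a|$ fields from $\{S,\Omega_{ab}\}$ is written $\Gamma^a$, and a product of $|a|$ fields from
$\{x\cdot\nabla,\Omega_{ab}\}$ is written $\Lambda^a$.
\item[$\blacktriangleright$] $\ell$ and $\ell'$ range over $\{1,2,4,8,\dots\}$.
\item[$\blacktriangleright$] $\psi$ is a smooth cutoff with $0\le\psi\le1$, equal to $1$ on the unit
ball and supported in the ball of radius $2$.
\item[$\blacktriangleright$] Mixed norms $L^pY$ are taken over $[0,T]$ unless an interval is shown. We set
\[
\|w\|_{X^k}=\|\p w\|_{L^\infty H^k}+\|\square_cw\|_{L^1H^k}\quad(k\ge-1),\qquad
\|w\|_{X^k_\ell}=\sum_{|a|\le k}\ell^{-|a|}\|\Gamma^aw\|_{X^k}\quad(k\ge0).
\]
These are applied only to real functions in $C_0^\infty([0,T]\times\R^n)$, which need not vanish
at $t=0$ or $t=T$.
\item[$\blacktriangleright$] The constants in $\ls$ and $\approx$ may depend on $n$, $\mu$, $N$, the system and
fixed exponents. They never depend on $\ve$, $T$ or a dyadic parameter.
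\end{description}

\section{Preliminaries}\label{sec2}

\subsection{Dyadic decomposition along rotations and dilations}

Let $\mathfrak g$ be the set of pairs $y=(y_0,A)$ with $y_0\ge0$ and $A$ a real skew-symmetric
$n\times n$ matrix, equipped with the Euclidean norm. Define
\[
\cT_yw(t,x)=w(e^{-y_0}t,e^{-y_0}e^Ax),\qquad \delta_y=\cT_y-I .
\]
Then $\cT_y^2=\cT_{2y}$ and $\square_c\cT_y=e^{-2y_0}\cT_y\square_c$. Since $y_0\ge0$, only times in
$[0,T]$ are used. For $|y|\le2$ the operators $\cT_y$ are uniformly bounded with respect to
$\|w\|_{X^k}$ and $\|\p w\|_{L^1W^{k,\infty}}$. Moreover
\begin{equation}\label{ftc}
\delta_yw=\int_0^1\cT_{sy}(-y_0S+Ax\cdot\nabla)w\,ds .
\end{equation}
We measure regularity along $\mathfrak g$ by
\[
\omega_k(w,\ell)=\sup\{\|\delta_y^2w\|_{X^k}:\ y\in\mathfrak g,\ |y|\le1/\ell\}.
\]
Interpolation of Sobolev norms and H\"older's inequality in time give, for $k\ge4$,
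\begin{equation}\label{interp}
\omega_4(w,\ell)\ls\omega_{-1}(w,\ell)^{1-\frac5{k+1}}\,\|w\|_{X^k}^{\frac5{k+1}}.
\end{equation}

\begin{lemma}\label{lem:dec}
There are linear operators $\cQ_\ell$ such that $w=\sum_\ell\cQ_\ell w$, with convergence in every $C^k$,
and such that for each $k\ge0$
\[
\|\cQ_1w\|_{X^k_1}\ls\|w\|_{X^k},\qquad
\|\cQ_\ell w\|_{X^k_\ell}\ls\omega_k(w,\ell)\quad(\ell\ge2).
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_0^\infty(\{y_0>0,\ |y|<\frac14\})$ with integral one, depending only on $y_0$ and $|A|$.
Set
\[
\cA_\ell=I-\int\chi(y)\,\delta^2_{y/\ell}\,dy=\int\chi(y)\,(2\cT_{y/\ell}-\cT_{2y/\ell})\,dy
=\int\tilde\chi(y)\,\cT_{y/\ell}\,dy,
\]
where $\tilde\chi\in C_0^\infty(\{y_0>0,\ |y|<\frac12\})$. Clearly $\cA_\ell w\to w$ in every $C^k$, with
supports in a fixed compact set.

The map $A\mapsto e^A$ is a diffeomorphism from $\{|A|<1\}$ onto an open subset of $SO(n)$. Hence for
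each $\Gamma\in\{S,\Omega_{ab}\}$ there is a smooth vector field $b_\Gamma(y)\cdot\p_y$ on
$\{|y|<1\}$ such that $\Gamma\cT_yw=b_\Gamma(y)\cdot\p_y(\cT_yw)$. Repeated integration by parts in $y$
yields
\begin{equation}\label{bern}
\|\Gamma^a\cA_\ell w\|_{X^k}\ls\ell^{|a|}\|w\|_{X^k}\qquad\text{for every }a.
\end{equation}
As $\chi$ is invariant under conjugation of $A$ by rotations, $\cA_\ell$ commutes with every $\cT_y$,
and hence with $\cA_{\ell/2}$. Put $\cQ_1=\cA_1$ and, for $\ell\ge2$,
\[
\cQ_\ell=\cA_\ell-\cA_{\ell/2}=\cA_\ell(I-\cA_{\ell/2})-\cA_{\ell/2}(I-\cA_\ell).
\]
Both $(I-\cA_\ell)w$ and $(I-\cA_{\ell/2})w$ are averages of $\delta_y^2w$ over $|y|\le1/\ell$.
The lemma now follows from \eqref{bern}.
\end{proof}

The weight enters through the next lemma.

\begin{lemma}\label{lem:data}
Let $j\in\{1,2\}$, $0<\mu\le j$, $k\ge0$ and $|y|\le1$. Then
\[
\|\p\delta_y^jw(0)\|_{H^k}\ls|y|^\mu\|\p w(0)\|_{H^{k+2,\mu}} .
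\]
\end{lemma}

\begin{proof}
Let $g=\p w(0)$. By the chain rule $\p\cT_yw(0)=\cD_yg$, where $\cD_yg(x)$ is a constant matrix
times $g(e^{-y_0}e^Ax)$. The semigroup $s\mapsto\cD_{sy}$ is generated by a combination of the
operators $x_a\p_b$ and $I$ with matrix coefficients of size $O(|y|)$. Write $g=g'+g''$ with
$g'=\psi(|y|x)g$. Then
\[
\|(\cD_y-I)^jg\|_{H^k}\ls|y|^j\|g'\|_{H^{k+j,j}}+\|g''\|_{H^k}.
\]
It remains to note that $\w{x}\ls|y|^{-1}$ on $\supp g'$ and $|x|\ge|y|^{-1}$ on $\supp g''$.
\end{proof}

\subsection{Linear dispersive estimates and Huygens' principle}

Let $\beta$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$. Let $K(t,\cdot)$ be the convolution
kernel of $W(t)=\beta(D)e^{it|\nabla|}$. We use two standard consequences of the method of stationary phase
(see \cite[Chapter VIII]{Stein}).

\begin{lemma}\label{lem:ker}
\begin{itemize}
\item[(1)] For $t\ge0$ one has $|K(t,x)|\ls\w{t}^{-\frac{n-1}2}\w{t-|x|}^{-2}$.
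\item[(2)] Let $\beta$ and the real phase $\varphi$ range over bounded subsets of $C^\infty$ on the
annulus, with $\|\varphi-|\xi|\|_{C^2}$ sufficiently small. Then, uniformly in $x$,
\[
\Big|\int e^{i(s\varphi(\xi)+x\cdot\xi)}\beta(\xi)\,d\xi\Big|\ls|s|^{-\frac{n-1}2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (1), integration by parts in $\xi$ suffices unless $|x|\approx t\ge1$. In that case use polar
coordinates, apply stationary phase on the sphere, and integrate by parts twice in $|\xi|$.
For (2), divide the annulus into small pieces. On each piece the Hessian of $\varphi$ in the $n-1$
variables orthogonal to the central direction is uniformly positive definite. Apply stationary phase in
these variables and integrate trivially in the last one.
\end{proof}

Part (1) is the form of Huygens' principle that we need. Because of the frequency cutoff, it holds in even
dimensions as well.

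\section{Weighted linear $L^\infty-L^2$ estimates and Strichartz estimates}\label{sec3}

Throughout this section we fix $\sigma$ and define $\Theta_\sigma$ by
\begin{equation}\label{sigma}
\max\Big\{0,\frac{n-3}2\Big\}<\sigma\le\frac{n-1}2,\qquad
\Theta_\sigma(T)=1+\int_0^T(1+t)^{-\frac{n-1}4-\frac\sigma2}\,dt .
\end{equation}

\begin{theorem}[Weighted Strichartz estimate]\label{thm:lin}
For every integer $k\ge0$ and every $\ell$,
\begin{equation}\label{lin}
\sum_{|a|\le k}\ell^{-|a|}\|\p\Gamma^aw\|_{L^1W^{k,\infty}}
\ls\ell^\sigma\,\Theta_\sigma(T)\,\|w\|_{X^{k+3}_\ell}.
\end{equation}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Localized $L^\infty-L^2$ estimates}

Fix a Schwartz function $\Psi\ge0$ such that $\Psi\ge1$ on the unit ball and
$\supp\widehat\Psi\subset\{|\zeta|\le\frac14\}$.

\begin{lemma}\label{lem:huy}
For $R\ge1$, $t>0$ and $x\in\R^n$,
\begin{equation}\label{huy0}
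\int\Psi(z/R)\,|K(t,x-z)|^2\,dz\ls\min\{1,R/t\}^{n-1}.
\end{equation}
Consequently, if $\supp g\subset\{|x|\le R\}$, then
\begin{equation}\label{huy}
\|W(t)g\|_{L^\infty}\ls\min\{1,R/t\}^{\frac{n-1}2}\|g\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The integral is bounded by Plancherel's theorem. Any sphere meets a ball of radius $r$ in a set of area
$O(r^{n-1})$, so the integral of $\Psi(z/R)$ over any sphere is $O(R^{n-1})$. In polar coordinates
centered at $x$, Lemma \ref{lem:ker} (1) now gives the bound $t^{1-n}R^{n-1}$. This proves \eqref{huy0},
and \eqref{huy} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Weighted Strichartz estimates}

\begin{lemma}\label{lem:str}
If $R,\tau\ge1$ and $\supp g\subset\{|x|\le R\}$, then
\[
\|W(t)g\|_{L^2([\tau,2\tau];L^\infty)}\ls R^\sigma\,\tau^{\frac12-\frac{n-1}4-\frac\sigma2}\,\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
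It suffices to estimate $(W(t)g)(x(t))$ in $L^2([\tau,2\tau])$, uniformly over measurable curves $x(t)$.
For $a\in L^2([\tau,2\tau])$, the Cauchy--Schwarz inequality in $z$ gives
\[
\Big|\int a(t)\,(W(t)g)(x(t))\,dt\Big|^2\le\|g\|_{L^2}^2\iint a(t)\overline{a(s)}\,H(t,s)\,dt\,ds,
\]
where
\[
H(t,s)=\int\Psi(z/R)\,K(t,x(t)-z)\,\overline{K(s,x(s)-z)}\,dz .
\]
Put $\vartheta=\min\{1,R/\tau\}$. We claim that
\begin{equation}\label{H}
|H(t,s)|\ls\min\big\{\vartheta^{n-1},\ |t-s|^{-\frac{n-1}2}\big\}.
\end{equation}
The first bound follows from \eqref{huy0}. It implies the second when $|t-s|\le C_0\vartheta^{-2}$, for any
fixed $C_0$. Suppose then that $|t-s|>C_0\vartheta^{-2}$, so that $|t-s|>C_0\tau/R$. Fourier inversion gives
\[
H(t,s)=c_n\int\widehat\Psi(\zeta)\,e^{ix(t)\cdot\zeta/R}
\int e^{i(t-s)\varphi(\xi)+i(x(t)-x(s))\cdot\xi}\,\beta(\xi+\zeta/R)\,\overline{\beta(\xi)}\,d\xi\,d\zeta,
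\]
with
\[
\varphi(\xi)=|\xi|+\frac t{t-s}\big(|\xi+\zeta/R|-|\xi|\big).
\]
On the annulus, each derivative of $\varphi-|\xi|$ is $O(\tau/(R|t-s|))=O(1/C_0)$. For large $C_0$,
Lemma \ref{lem:ker} (2) applies to the inner integral and proves \eqref{H}.

Taking a geometric mean in \eqref{H}, we obtain $|H(t,s)|\ls(R/\tau)^{2\sigma}|t-s|^{\sigma-\frac{n-1}2}$.
By \eqref{sigma} the last exponent lies in $(-1,0]$. Schur's test therefore bounds the double integral by
$CR^{2\sigma}\tau^{1-\frac{n-1}2-\sigma}\|a\|_{L^2}^2$.
\end{proof}

We next sum over frequencies and replace the support condition by the norm
\[
\|g\|_{Y_R}=\sum_{|a|\le2}R^{-|a|}\|\Lambda^ag\|_{H^3},\qquad R\ge1 .
\]

\begin{cor}\label{cor:Y}
Let $\mathcal R$ be the identity or a Riesz transform. Then
\begin{align}
\|\mathcal Re^{it|\nabla|}g\|_{L^\infty}&\ls\min\{1,R/t\}^{\frac{n-1}2}\|g\|_{Y_R},\label{Y1}\\
\|\mathcal Re^{it|\nabla|}g\|_{L^1L^\infty}&\ls R^\sigma\,\Theta_\sigma(T)\,\|g\|_{Y_R}.\label{Y2}
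\end{align}
\end{cor}

\begin{proof}
Write $d=\frac{n-1}4+\frac\sigma2$, so that $0<d\le\frac{n-1}2$. Split $g$ according to the regions
$|x|\le R$ and $2^{j-1}R<|x|\le2^jR$, $j\ge1$. Apply \eqref{huy} and Lemma \ref{lem:str} to each piece, using
the Cauchy--Schwarz inequality on dyadic time intervals and \eqref{huy} on $[0,1]$. Since
$\sigma\le\frac{n-1}2<2$, the sums over $j$ converge, and for all $t,T>0$ we get
\begin{equation}\label{unit}
\begin{aligned}
\|W(t)g\|_{L^\infty}&\ls\min\{1,R/t\}^{\frac{n-1}2}\|\w{x/R}^2g\|_{L^2},\\
\int_0^T\|W(t)g\|_{L^\infty}\,dt&\ls R^\sigma\|\w{x/R}^2g\|_{L^2}\int_0^T(1+t)^{-d}\,dt .
\end{aligned}
\end{equation}
Choose $\beta_0$ supported in the annulus with $\sum_{\lambda\in2^{\mathbb Z}}\beta_0(\xi/\lambda)^2=1$ for
$\xi\ne0$. Take $\beta(D)=\mathcal R\beta_0(D)$ and $g_\lambda=\beta_0(D)[g(\cdot/\lambda)]$. Then
\[
\mathcal Re^{it|\nabla|}g(x)=\sum_\lambda(W(\lambda t)g_\lambda)(\lambda x).
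\]
The fields $\Lambda$ commute with dilations. On the Fourier side they become $-\xi\cdot\p_\xi-n$ and the
rotations, whose first order parts span all directions on the annulus. Hence
\[
\|\w{x/R}^2g_\lambda\|_{L^2}\ls\lambda^{\frac n2}\w{\lambda}^{-3}\|g\|_{Y_R}.
\]
Replacing $t$ by $\lambda t$ enlarges $\min\{1,R/t\}^{\frac{n-1}2}$ and $(1+t)^{-d}$ by at most
$\max\{1,\lambda^{-\frac{n-1}2}\}$. Since
$\sum_\lambda\lambda^{\frac n2}\w{\lambda}^{-3}\max\{1,\lambda^{-\frac{n-1}2}\}<\infty$,
both estimates follow from \eqref{unit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

\begin{proof}
The commutators $[\Gamma,\nabla]$ are combinations of spatial derivatives. So it suffices to prove the
case $k=0$ and apply it to $\ell^{-|a|}\nabla^b\Gamma^aw$. We treat one component, rescale time so
that its speed is $1$, and normalize $\|w\|_{X^3_\ell}=1$. Introduce the profile
\[
f(t)=e^{-it|\nabla|}(\p_t+i|\nabla|)w(t),\qquad \p_tf=e^{-it|\nabla|}\square w .
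\]
Each component of $\p w$ is the real or imaginary part of some $\mathcal Re^{it|\nabla|}f(t)$.
The fields $\Gamma$ commute with $e^{-it|\nabla|}$, and
$S(\p_t+i|\nabla|)=(\p_t+i|\nabla|)(S-1)$. Therefore
\begin{equation}\label{prof}
\sum_{|b|\le2}\ell^{-|b|}\|\Gamma^bf(0)\|_{H^3}+\int_0^T\nu(t)\,dt\ls1,\qquad
\nu(t):=\sum_{|b|\le2}\ell^{-|b|}\|\p_t\Gamma^bf(t)\|_{H^3}.
\end{equation}

To pass from $S$ to $x\cdot\nabla=S-t\p_t$ we average in time. For $\chi\in C_0^\infty((0,1))$ and $R\ge1$ let
\[
\cB_R^\chi f(t)=\int\chi(s)\,f(e^{-s/R}t)\,ds .
\]
This operator commutes with $\Gamma$, and integration by parts shows that
$t\p_t\cB_R^\chi=R\,\cB_R^{\chi'}$. Thus
\begin{equation}\label{conv}
\Lambda^a\cB_R^\chi f\ \text{ is a linear combination of the terms }\ R^j\,\cB_R^{\chi^{(j)}}\Gamma^bf,
\qquad j+|b|=|a| .
\end{equation}
Fix $\chi$ with integral one and put $\chi_1(s)=2\chi(2s)-\chi(s)$. Then
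$\cB_R^{\chi_1}=\cB_{2R}^\chi-\cB_R^\chi$, and for each $t$ we have in $H^3$
\[
f=\bar f+\sum_{R=\ell,2\ell,4\ell,\dots}f_R,\qquad
\bar f=\cB_\ell^\chi f,\qquad f_R=\cB_R^{\chi_1}f .
\]

\smallskip\noindent\textbf{The term $\bar f$.} By \eqref{prof} and \eqref{conv},
$\|\bar f(0)\|_{Y_\ell}+\int_0^T\|\p_t\bar f\|_{Y_\ell}dt\ls1$. Write
$\bar f(t)=\bar f(0)+\int_0^t\p_s\bar f(s)\,ds$. Minkowski's inequality and \eqref{Y2} give
\[
\|\mathcal Re^{it|\nabla|}\bar f(t)\|_{L^1L^\infty}\ls\ell^\sigma\Theta_\sigma(T).
\]

\smallskip\noindent\textbf{The terms $f_R$.} The function $\chi_1$ and all its derivatives have integral zero.
In \eqref{conv} we may therefore replace $\Gamma^bf(e^{-s/R}t)$ by $\Gamma^bf(e^{-s/R}t)-\Gamma^bf(t)$.
Since $R\ge\ell$, this yields
\[
\|f_R(t)\|_{Y_R}\ls\int_{e^{-1/R}t}^t\nu(s)\,ds .
\]
By \eqref{Y1} and Fubini's theorem,
\[
\sum_R\|\mathcal Re^{it|\nabla|}f_R(t)\|_{L^1L^\infty}
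\ls\int_0^T\nu(s)\sum_R\frac sR\min\{1,R/s\}^{\frac{n-1}2}\,ds .
\]
The terms with $R>s$ in the inner sum add up to $O(1)$. The other terms add up to at most
\[
\sum_{1\le R\le s}(s/R)^{1-\frac{n-1}2}\ls1+\int_0^s(1+t)^{-\frac{n-1}2}dt\le\Theta_\sigma(T).
\]
Together with \eqref{prof}, this completes the proof.
\end{proof}

\section{A priori estimates}\label{sec4}

\subsection{Reformulation for the nonlinear system in \eqref{eq}}\label{sec41}

While $\p u$ is small, the matrix $I-h^{00}(\p u)$ is invertible. Solving \eqref{eq} for $\p_t^2u$ gives
\begin{equation}\label{eq2}
\square_cu=\cN(\cV u),\qquad\cN(v,\nabla v)=M(v)\nabla v+B(v),
\end{equation}
where $M$ and $B$ are smooth near zero, $M(0)=0$, $B(v)=O(|v|^2)$, and
\begin{equation}\label{symm}
(I-h^{00}(v))\big(\square_c\phi-M(v)\nabla\p\phi\big)
=\square_c\phi-\sum_{\alpha,\beta}h^{\alpha\beta}(v)\p^2_{\alpha\beta}\phi .
\end{equation}
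For $|y|\le2$, the chain rule shows that $\cT_yu$ solves a system of the form \eqref{eq}--\eqref{sym}, with the
same speeds and with coefficients depending smoothly on $y$. We denote the corresponding functions in
\eqref{eq2} by $\cN(y,\cdot)$, $M(y,\cdot)$ and $B(y,\cdot)$, and set
\[
\cP_y\phi=\square_c\phi-M(y,\p\cT_yu)\nabla\p\phi .
\]

The system for $\p u$ is symmetric hyperbolic, so the standard local theory applies
\cite[Chapter 2]{Majda}. Data which are small in $H^N$ give a unique local solution, which can be continued as
long as $\|\p u\|_{H^N}$ stays small. For $C_0^\infty$ data this solution is smooth and compactly supported
in $x$.

It suffices to prove Theorems \ref{thm1}--\ref{thm2} for $C_0^\infty$ data, along with the bound
\begin{equation}\label{boot}
\|\p u\|_{L^1([0,T];W^{1,\infty})}\le1
\end{equation}
on the asserted interval. Indeed, replace general data by $\psi(x/R)(u_0-\bar u_R,u_1)$, where $\bar u_R$ is the
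mean of $u_0$ over $R\le|x|\le2R$, and then mollify. By Poincar\'e's inequality on the annulus, this
approximates $(\nabla u_0,u_1)$ in $H^{N,\mu}$. The approximate solutions have gradients bounded by $C\ve$ in
$H^N$ on a common interval. A subsequence of the gradients converges locally in $C^1$ to the gradient of a
solution with the given data and the same bounds. By the local theory it is continuous in $H^N$.

In the rest of this section, $u$ is a smooth solution on $[0,T]$ with $C_0^\infty$ data which satisfies
\eqref{data} and \eqref{boot}, and $\ve$ is small.

\subsection{Energy estimates}

\begin{lemma}[Energy estimate]\label{lem:en}
One has $\|\p u\|_{L^\infty H^N}+\|u\|_{X^{N-1}}\ls\ve$. For $|y|\le2$ and $t\le T$,
\begin{equation}\label{en1}
\|\p\phi(t)\|_{L^2}\ls\|\p\phi(0)\|_{L^2}+\int_0^t\|\cP_y\phi\|_{L^2}\,ds .
\end{equation}
If moreover $|\cP_y\phi|\ls b(t)|\p\phi|+r(t,x)$ with $b\ge0$ and $\int_0^Tb\,dt\ls1$, then
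\begin{equation}\label{en2}
\|\phi\|_{X^{-1}}\ls\|\p\phi(0)\|_{L^2}+\|r\|_{L^1L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\p u$, and suppose first that $\|v\|_{L^\infty H^N}$ is small. By the equation,
$|\p v|\ls\|v\|_{W^{1,\infty}}$. Multiply \eqref{symm} by $\p_t\phi$ and integrate by parts using \eqref{sym}.
With \eqref{boot} and Gronwall's inequality we obtain \eqref{en1} for $y=0$. The same computation applies to the
system for $\cT_yu$.

The Moser and commutator estimates \cite[Proposition 2.1]{Majda} give
\[
\sum_{|a|\le N}\|\cP_0\nabla^au\|_{L^2}+\|\square_cu\|_{H^{N-1}}\ls\|v\|_{W^{1,\infty}}\|v\|_{H^N}.
\]
So \eqref{en1}, \eqref{boot} and Gronwall's inequality imply the first assertion. A continuity argument removes the
provisional smallness assumption.

Finally, \eqref{en1} bounds $\|\p\phi\|_{L^\infty L^2}$ by the right side of \eqref{en2}. The bound for
$\square_c\phi$ then follows from
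$\|M(y,v)\nabla\p\phi\|_{H^{-1}}\ls\|v\|_{W^{1,\infty}}\|\p\phi\|_{L^2}$, applied with $v=\p\cT_yu$.
\end{proof}

\subsection{Propagation of the weight}

\begin{lemma}\label{lem:diff}
Let $y\in\mathfrak g$ and $|y|\le1$. If $0<\mu\le1$, then
\begin{equation}\label{d1}
\|\delta_yu\|_{X^{-1}}\ls\ve|y|^\mu,\qquad\text{and hence}\quad\omega_{-1}(u,\ell)\ls\ve\ell^{-\mu}.
\end{equation}
If $0<\mu\le2$, then
\begin{equation}\label{d2}
\|\delta_y^2u\|_{X^{-1}}\ls\ve|y|^\mu+\big\|\,|\cV\delta_yu|^2\,\big\|_{L^1L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_s=\p\cT_{sy}u$ for $s=0,1,2$, and $b(t)=\sum_s\|v_s(t)\|_{W^{1,\infty}}$. By \eqref{boot},
$\int_0^Tb\,dt\ls1$. For $\phi=\delta_yu$ we have
\[
\cP_y\phi=\big(M(y,v_1)-M(0,v_0)\big)\nabla v_0+B(y,v_1)-B(0,v_0).
\]
Since $M(y,0)=0$ and $B(y,v)=O(|v|^2)$ for every $y$, it follows that
$|\cP_y\phi|\ls b\,(|\p\phi|+|y||v_0|)$. Now \eqref{d1} follows from \eqref{en2} and Lemma \ref{lem:data}.

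Next let $\phi=\delta_y^2u$, so that $v_2-\p\phi=2v_1-v_0$. Put $D=\cV\delta_yu$ and
$G(s)=\cN(sy,\cV u+sD)$ for $0\le s\le2$. Then $G(0)=\square_cu$, $G(1)=\square_c\cT_yu$, and
\begin{align*}
\cP_{2y}\phi={}&\big(M(2y,v_2)-M(2y,v_2-\p\phi)\big)\nabla(2v_1-v_0)+B(2y,v_2)-B(2y,v_2-\p\phi)\\
&+G(2)-2G(1)+G(0).
\end{align*}
The first line is $O(b|\p\phi|)$. Since $\cN(y,V)$ vanishes to second order at $V=0$, the second line is at most
\[
\sup_s|G''(s)|\ls|y|^2|\cV u|^2+|D|^2 .
\]
We have $\||\cV u|^2\|_{L^1L^2}\ls\ve$ by \eqref{boot} and Lemma \ref{lem:en}. So \eqref{en2} and
Lemma \ref{lem:data} give \eqref{d2}.
\end{proof}

\subsection{Approximate solutions below the threshold}\label{sec44}

In this subsection and the next, $n\in\{2,3\}$ and $0<\mu<\frac{n-1}2$. Let $\sigma_1$ be the midpoint of
$(\mu,\frac{n-1}2)$, and choose integers $J$ and $N$ with
\begin{equation}\label{J}
(J-1)(\sigma_1-\mu)\ge\mu,\qquad N\ge4J+12 .
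\end{equation}
Let $\eta\in[\ve,1]$ be a parameter; the implicit constants will not depend on it. Define $L\ge1$ and $\ve_*$,
and restrict $T$, by
\begin{equation}\label{L}
\ve L^{\frac{5-n}2-\mu}=\eta,\qquad\ve_*=\ve L^{-\mu},\qquad T\le L^2 .
\end{equation}
For $0<\sigma<\frac{n-1}2$ we have
$\ell^\sigma\Theta_\sigma(T)\ls\ell^\sigma L^{\frac{5-n}2-\sigma}=(\eta/\ve_*)(\ell/L)^\sigma$.
Hence \eqref{lin} holds with $\ell^\sigma\Theta_\sigma(T)$ replaced by
\begin{equation}\label{Phi}
\Phi(\ell)=\frac\eta{\ve_*}\min\big\{(\ell/L)^{\sigma_1},\ (\ell/L)^{\mu/4}\big\}.
\end{equation}
Put $\rho(\ell)=\eta\min\{1,\ell/L\}^{\sigma_1-\mu}$. Since $\ve\ell^{-\mu}=\ve_*(\ell/L)^{-\mu}$ and
$\rho(1)=\ve L^{\frac{5-n}2-\sigma_1}$,
\begin{equation}\label{rho}
\sum_{\ell'\le\ell}\Phi(\ell')\,\ve\,(\ell')^{-\mu}\ls\rho(\ell),\qquad
\ve\le\rho(1)\le\rho(\ell)\le\eta .
\end{equation}

\begin{lemma}\label{lem:app}
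There is a function $w$ with the same data as $u$ such that
\begin{gather}
\|\p w\|_{L^\infty H^{14}}\ls\ve,\qquad\|\p w\|_{L^1W^{11,\infty}}\ls\eta,\qquad
\omega_{-1}(w,\ell)\ls\ve\ell^{-\mu},\label{app1}\\
\|\cN(\cV w)-\square_cw\|_{L^1H^{10}}\ls\ve_* .\label{app2}
\end{gather}
\end{lemma}

\begin{proof}
By Taylor's formula, $\cN(V)=\sum_{j=2}^J\cN_j(V,\dots,V)+\cN_{>J}(V)$, where $\cN_j$ is $j$-linear and the
smooth function $\cN_{>J}$ vanishes to order $J+1$ at zero. Let $w^{(1)}$ be the free solution with data
$(u_0,u_1)$. For $2\le r\le J$, let $w^{(r)}$ have zero data and solve
\begin{equation}\label{iter}
\square_cw^{(r)}=\sum_{j=2}^r\ \sum_{r_1+\dots+r_j=r}\cN_j(\cV w^{(r_1)},\dots,\cV w^{(r_j)}).
\end{equation}
We claim that there are decompositions $w^{(r)}=\sum_\ell w^{(r)}_\ell$ with
\begin{equation}\label{claim}
\|w^{(r)}_\ell\|_{X^{k_r}_\ell}\ls\ve\ell^{-\mu}\rho(\ell)^{r-1},\qquad k_r=N+2-4r .
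\end{equation}
For $r=1$ take $w^{(1)}_\ell=\cQ_\ell w^{(1)}$. Since $\delta_y^2w^{(1)}$ is a free solution, \eqref{claim} follows
from Lemmas \ref{lem:dec} and \ref{lem:data}.

Suppose that \eqref{claim} holds for $r_1,\dots,r_j$, where $j\ge2$, and let $0\le k\le\min_ik_{r_i}-4$.
Expand $\cN_j(\cV w^{(r_1)},\dots,\cV w^{(r_j)})$, and let $G_\ell$ be the sum of the terms whose largest dyadic
index is $\ell$. We show that
\begin{equation}\label{multi}
\sum_{|a|\le k}\ell^{-|a|}\|\Gamma^aG_\ell\|_{L^1H^k}\ls\ve\ell^{-\mu}\rho(\ell)^{r_1+\dots+r_j-1}.
\end{equation}
Distribute the fields $\Gamma/\ell$ by Leibniz's rule, and note that $1/\ell\le1/\ell'$ for every index $\ell'$
which occurs. Estimate the factors as follows.
\begin{itemize}
\item One factor with index $\ell$ is placed in $L^\infty H^k$. It contributes $\ve\ell^{-\mu}\rho(\ell)^{r_i-1}$.
\item A second factor is placed in $L^1W^{k,\infty}$. By Theorem \ref{thm:lin} with $k+1$ in place of $k$, and by
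\eqref{rho}, its sum over $\ell'\le\ell$ contributes $\rho(\ell)^{r_i}$.
\item Each remaining factor is placed in $L^\infty W^{k,\infty}$. By Sobolev's embedding and \eqref{rho}, its sum
over $\ell'\le\ell$ contributes $\ve\rho(\ell)^{r_i-1}\le\rho(\ell)^{r_i}$.
\end{itemize}
This proves \eqref{multi}.

Now define $w^{(r)}_\ell$ by \eqref{iter}, with each product replaced by its part $G_\ell$ and with zero data.
Then $\Gamma^aw^{(r)}_\ell$ also has zero data. As $\square_cS=(S+2)\square_c$ and $[\square_c,\Omega_{ab}]=0$,
the energy inequality for $\square_c$ and \eqref{multi} prove \eqref{claim} by induction on $r$.

Set $w=\sum_{r\le J}w^{(r)}$, and note that $k_J\ge14$. The first two bounds in \eqref{app1} follow by summing
\eqref{claim}, using Theorem \ref{thm:lin} and \eqref{rho} for the second. By \eqref{ftc} and $0<\mu<1$,
\[
\omega_{-1}(w,\ell)\ls\sum_{\ell'}\min\{1,\ell'/\ell\}\,\ve\,(\ell')^{-\mu}\ls\ve\ell^{-\mu}.
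\]

The error in \eqref{app2} consists of $\cN_{>J}(\cV w)$ and finitely many products with $r_1+\dots+r_j\ge J+1$.
Since $J(\sigma_1-\mu)>\mu$, estimate \eqref{multi} bounds each product in $L^1H^{10}$ by
\[
C\sum_\ell\ve\ell^{-\mu}\rho(\ell)^J
\le C\ve_*\sum_\ell(\ell/L)^{-\mu}\min\{1,\ell/L\}^{J(\sigma_1-\mu)}\ls\ve_* .
\]
Finally, \eqref{app1}, \eqref{rho} and \eqref{J} give
$\|\cN_{>J}(\cV w)\|_{L^1H^{10}}\ls\eta\ve^J\le\ve\rho(1)^{J-1}\le\ve_*$.
\end{proof}

\subsection{Treatment of the remainder}

\begin{lemma}\label{lem:rem}
Under \eqref{boot}, \eqref{J} and \eqref{L}, one has $\|\p u\|_{L^1W^{1,\infty}}\ls\eta$.
\end{lemma}

\begin{proof}
Let $w$ be as in Lemma \ref{lem:app}. Put $\phi=u-w$, $z=\p w$, $e=\p\phi$, $\cE=\cN(\cV w)-\square_cw$ and
$b(t)=\|\p u\|_{W^{1,\infty}}+\|z\|_{W^{11,\infty}}$. Then $\int_0^Tb\,dt\ls1$ and $\|e\|_{W^{1,\infty}}\ls b$.
The function $\phi$ has zero data and satisfies
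\[
\square_c\phi-(M(z)+M_1)\nabla e=M_1\nabla z+(B'(z)+B_1)e+\cE,
\]
where $M_1=M(z+e)-M(z)$ and $B_1=\int_0^1(B'(z+se)-B'(z))\,ds$. The left side is $\cP_0\phi$.
Since $z$ and $e$ are small in $H^{14}$,
\[
\|(M(z),B'(z),\nabla z)\|_{W^{10,\infty}}+\|(M_1,B_1)\|_{W^{1,\infty}}\ls b,\qquad
\|(M_1,B_1)\|_{H^{10}}\ls\|e\|_{H^{10}} .
\]
We estimate $B_1e$, $M_1\nabla e$ and $[\nabla^a,M_1]\nabla e$ by the Moser and commutator estimates. In the other
products we put the factor which depends only on $z$ in $W^{10,\infty}$. The result is
\[
\sum_{|a|\le10}\|\cP_0\nabla^a\phi\|_{L^2}+\|\square_c\phi\|_{H^9}\ls b\,\|e\|_{H^{10}}+\|\cE\|_{H^{10}} .
\]
By \eqref{en1}, \eqref{app2} and Gronwall's inequality,
\begin{equation}\label{r1}
\|\phi\|_{X^9}\ls\ve_* .
\end{equation}
On the other hand, \eqref{d1} and \eqref{app1} give
\begin{equation}\label{r2}
\omega_{-1}(\phi,\ell)\ls\ve\ell^{-\mu}=\ve_*(\ell/L)^{-\mu}.
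\end{equation}
Apply Lemma \ref{lem:dec}, using \eqref{r1} for $\ell\le L$ and the interpolation \eqref{interp} of
\eqref{r1} and \eqref{r2} for $\ell>L$. This yields
\[
\|\cQ_\ell\phi\|_{X^4_\ell}\ls\ve_*\min\{1,(\ell/L)^{-\mu/2}\}.
\]
By Theorem \ref{thm:lin} and \eqref{Phi},
\[
\|\p\phi\|_{L^1W^{1,\infty}}\ls\eta\sum_{\ell\le L}(\ell/L)^{\sigma_1}+\eta\sum_{\ell>L}(\ell/L)^{-\mu/4}\ls\eta .
\]
Adding the bound for $w$ in \eqref{app1} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

By Subsection \ref{sec41} and Lemma \ref{lem:en}, it suffices in each case to show by continuity in $T$ that
\eqref{boot} persists up to the asserted time.

\subsection{The case $0<\mu<1$}\label{sec51}

Take $N$ as in \eqref{J}. Fix $\eta$ so small that Lemma \ref{lem:rem} gives
$\|\p u\|_{L^1W^{1,\infty}}\le\frac12$. This improves \eqref{boot} as long as
\[
T\le L^2=(\eta/\ve)^{\frac4{5-n-2\mu}} .
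\]
For $n=3$ this is part (1).

\subsection{The case $\mu>1$}

We may assume that $1<\mu\le\frac32$. Take $N\ge\frac{10\mu}{\mu-1}$ and put $\mu'=\mu(1-\frac5N)$. Then
\[
1<\mu'<\tfrac32,\qquad2\mu'-1\ge\mu .
\]
Define
\[
Y(T)=\sup_{y\in\mathfrak g,\ 0<|y|\le1}|y|^{-\mu}\|\delta_y^2u\|_{X^{-1}} .
\]
On a compact interval of existence the functions $|y|^{-\mu}\delta_y^2u$ are bounded in every $C^k$ and have a common
compact support. Hence $Y$ is finite and continuous, and $Y(0)\ls\ve$ by Lemma \ref{lem:data}. In addition to
\eqref{boot}, assume that
\begin{equation}\label{boot2}
Y(T)\le\ve_1:=C_1\ve,
\end{equation}
where $C_1\ge1$ will be chosen below.

By Lemma \ref{lem:dec}, Lemma \ref{lem:en} and \eqref{interp},
$\|\cQ_\ell u\|_{X^4_\ell}\ls\ve_1\ell^{-\mu'}$. We use Theorem \ref{thm:lin} with $\sigma=1$ and $k=1$, where
$\Theta_1(T)\ls\ln(e+T)$. First,
\begin{equation}\label{imp1}
\|\p u\|_{L^1W^{1,\infty}}\ls\ve_1\ln(e+T)\sum_\ell\ell^{1-\mu'}\ls\ve_1\ln(e+T).
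\end{equation}
Next put $D_\ell=\cV\delta_y\cQ_\ell u$ and $d_\ell=\min\{1,\ell|y|\}\ell^{-\mu'}$. By \eqref{ftc} and the same
theorem,
\[
\|D_\ell\|_{L^\infty L^2}\ls\ve_1d_\ell,\qquad\|D_\ell\|_{L^1L^\infty}\ls\ve_1\ln(e+T)\,\ell\,d_\ell .
\]
Since $\mu'>1$, we have $\sum_{\ell'\ge\ell}d_{\ell'}\ls d_\ell$. In each product $|D_\ell||D_{\ell'}|$ we put the
factor with the smaller index in $L^1L^\infty$. Thus
\[
\big\|\,|\cV\delta_yu|^2\,\big\|_{L^1L^2}\ls\ve_1^2\ln(e+T)\sum_\ell\ell\,d_\ell^2,
\]
and
\[
\sum_\ell\ell\,d_\ell^2=|y|^2\sum_{\ell\le1/|y|}\ell^{3-2\mu'}+\sum_{\ell>1/|y|}\ell^{1-2\mu'}
\ls|y|^{2\mu'-1}\le|y|^\mu .
\]
From \eqref{d2} we conclude that
\begin{equation}\label{imp2}
Y(T)\le C_2\ve+C_2\ve_1^2\ln(e+T),
\end{equation}
with $C_2\ge1$ independent of $C_1$. We may assume that $Y(0)\le C_2\ve$. Choose $C_1=4C_2$. Then \eqref{imp1} and
\eqref{imp2} improve \eqref{boot} and \eqref{boot2} by a factor $\frac12$, provided $\ve\ln(e+T)$ is below a fixed
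constant. This proves part (2).

\subsection{The semilinear case $\mu=1$}

Here a direct argument works. It combines the interior estimate of Klainerman and Sideris \cite{KS} with
Trudinger's inequality \cite{Tru} in the form
\begin{equation}\label{tru}
\|f\|_{L^p(\mathbb S^2)}\le C\sqrt p\,\|f\|_{H^1(\mathbb S^2)},\qquad2\le p<\infty .
\end{equation}
Define
\[
E(t)=\sum_{|a|\le1}\|\p\Gamma^au(t)\|_{H^4},\qquad
Z(t)=\sup\big\{\|g\,\nabla^b\p u(t)\|_{L^2}:\ |b|\le4,\ \|g\|_{H^2}\le1\big\}.
\]
Then $E(0)\ls\ve$ and $Z\ls E$. Taking translates of a bump function for $g$ and using the local Sobolev
embedding, we get $\|\p u\|_{W^{2,\infty}}\ls Z$. As long as $E\le1$,
\begin{equation}\label{semi}
\sum_{|a|\le1}\|\Gamma^aF(\p u)\|_{H^4}\ls ZE .
\end{equation}
Indeed, derivatives of $\p u$ of order at most two are bounded. So the derivatives of $\Gamma^aF(\p u)$ of order at most four are
pointwise dominated by products $|\nabla^b\p u|\,|\nabla^{b'}\p\Gamma^{a'}u|$ with $|b|+|b'|\le4$ and $|a'|\le1$.
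If $|b'|\le2$, use the definition of $Z$. Otherwise $|b|\le1$, and we put the first factor in $L^\infty$.

We claim that, while $E$ is small,
\begin{equation}\label{Z}
Z(t)\ls\w{t}^{-1}\ln^{\frac12}(e+t)\,E(t).
\end{equation}
We may take $t\ge2$. Let $\theta>0$ be a small constant depending only on the speeds, and let $\|g\|_{H^2}\le1$.

\smallskip\noindent\textbf{Case 1.} $r=|x|\ge\theta t$.

We have $\|g(r\,\cdot)\|_{L^2(\mathbb S^2)}\ls r^{-1}$ and $\|g\|_{L^\infty}\ls1$. Take $p=2+\ln t$ and
$\frac1q=\frac12-\frac1p$. By H\"older's inequality,
$\|g(r\,\cdot)\|_{L^q(\mathbb S^2)}\ls r^{-1+2/p}\ls t^{-1}$.
Applying \eqref{tru} to $\nabla^b\p u$ on each sphere gives
\[
\|g\,\nabla^b\p u\|_{L^2(|x|\ge\theta t)}\ls t^{-1}\ln^{\frac12}(e+t)\,E,\qquad|b|\le4 .
\]

\smallskip\noindent\textbf{Case 2.} $|x|\le\theta t$.

Let $\chi=\psi(x/(\theta t))$ and $w=\nabla^{b}u^i$ with $|b|\le3$. We use the identities
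\[
t\nabla\p_tw=\nabla Sw-\nabla w-(x\cdot\nabla)\nabla w,\qquad
c_i^2t\Delta w=\p_tSw-\p_tw-x\cdot\nabla\p_tw-t\square_{c_i}w .
\]
The divergence and curl of $\chi\nabla w$ control its gradient in $L^2$, so
\[
\|\chi\nabla^2w\|_{L^2}\le C\|\chi\Delta w\|_{L^2}+C(\theta t)^{-1}\|\nabla w\|_{L^2}.
\]
Since $|x|\le2\theta t$ on $\supp\chi$, the terms containing $x$ can be absorbed when $\theta$ is small. With
\eqref{semi} this gives
\[
\|\chi\nabla\p w\|_{L^2}\ls t^{-1}E+\|\square_cu\|_{H^3}\ls t^{-1}E+ZE .
\]
The same bound follows for $\|\chi\p u\|_{L^6}\ls\|\nabla(\chi\p u)\|_{L^2}$. As $g\in L^3\cap L^\infty$, we obtain
\[
\|g\,\nabla^b\p u\|_{L^2(|x|\le\theta t)}\ls t^{-1}E+ZE,\qquad|b|\le4 .
\]

Adding the two cases and absorbing $ZE$ proves \eqref{Z}. The energy inequality for $\square_c$, \eqref{semi} and
\eqref{Z} now give
\[
E(t)\ls\ve+\int_0^t\w{s}^{-1}\ln^{\frac12}(e+s)\,E(s)^2\,ds .
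\]
By continuity, $E\ls\ve$ on $[0,T]$ whenever $\ve\ln^{3/2}(e+T)$ is small. In that case
$\|\p u\|_{L^1W^{1,\infty}}\ls\ve\ln^{3/2}(e+T)$ by \eqref{Z}, so \eqref{boot} holds. This proves part (3) and
completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Part (1) is the case $n=2$ of Subsection \ref{sec51}.

For parts (2) and (3) we may assume that $\frac12<\mu\le1$. Take $N$ so large that $\mu'=\mu(1-\frac5N)>\frac12$.
Under \eqref{boot}, Lemma \ref{lem:dec}, Lemma \ref{lem:en}, \eqref{interp} and \eqref{d1} give
$\|\cQ_\ell u\|_{X^4_\ell}\ls\ve\ell^{-\mu'}$. For any $\sigma<\mu'$ allowed by \eqref{sigma}, Theorem \ref{thm:lin}
then yields
\[
\|\p u\|_{L^1W^{1,\infty}}\ls\ve\,\Theta_\sigma(T)\sum_\ell\ell^{\sigma-\mu'}\ls\ve\,\Theta_\sigma(T).
\]
If $n=2$, take $\sigma=\frac12$. Then $\Theta_\sigma(T)\ls\w{T}^{1/2}$, and \eqref{boot} is improved for
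$T\le\kappa\ve^{-2}$.

If $n=4$, take $\frac12<\sigma<\mu'$. Then $\Theta_\sigma$ is bounded, so \eqref{boot} is improved for every $T$
and the solution is global. Moreover $\square_cu\in L^1([0,\infty);H^{N-1})$. Let $u^\infty$ be the free solution
obtained by extending the integral in Duhamel's formula to $[0,\infty)$. Then
\[
\|\p(u-u^\infty)(t)\|_{H^{N-1}}\ls\int_t^\infty\|\square_cu\|_{H^{N-1}}\,ds\longrightarrow0 .
\]
This completes the proof of Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Write $x=(x_1,x')$. In both parts the data are supported in the slab $[-1,0]\times\{|x'|\le2R\}$, the shape
for which \eqref{huy} is sharp when $t\ge R^2$. Fix a nonzero $\varphi\in C_0^\infty((-1,0))$ with $\varphi\ge0$.

\subsection{Truncated plane waves}

We cut off a plane wave outside the domain of dependence of its singularity. This device is familiar from
Lindblad's counterexamples to local existence \cite{Lin}.

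After a rotation, \eqref{nonnull} holds with $\xi'=(1,0,\dots,0)$. For small $(p,q)$, let $\lambda_+(p,q)$ be the
root near $1$ of
\begin{equation}\label{char}
\lambda^2-1=h^{00}\lambda^2-2h^{01}\lambda+h^{11},\qquad h^{\alpha\beta}=h^{\alpha\beta}(p,q,0,\dots,0).
\end{equation}
Solve $P'(q)=-\lambda_+(P(q),q)$ with $P(0)=0$, and put $\lambda(q)=-P'(q)$. Differentiating \eqref{char} at $q=0$
shows that $2\lambda'(0)$ equals the sum in \eqref{nonnull}. Thus $\lambda'(0)\neq0$.

For small $a>0$, let $q(t,x_1)$ solve
\[
\p_tq+\lambda(q)\p_1q=0,\qquad q(0,\cdot)=a\varphi' .
\]
There is a function $U(t,x_1)$ with $\p_1U=q$, $\p_tU=P(q)$ and $U(0,\cdot)=a\varphi$. By \eqref{char} it solves the
equation in \eqref{eq}. Since $\varphi''$ takes both signs, the method of characteristics shows that $q$ is smooth
exactly up to the time
\[
T_*=\Big(\max_{x_1}\big[-\p_1\lambda(a\varphi'(x_1))\big]\Big)^{-1}\approx a^{-1}.
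\]
For $t<T_*$ we have $|\p U|\ls a$ and $\supp q(t,\cdot)\subset[t-1,t]$, while
$\sup|\p_1q(t,\cdot)|\to\infty$ as $t\to T_*$.

Take $(u_0,u_1)=\psi(x'/R)\,(a\varphi,P(a\varphi'))$, and suppose that $T_\ve>T_*$. For $t<T_*$,
\[
\square(u-U)-\sum_{\alpha,\beta}h^{\alpha\beta}(\p U)\p^2_{\alpha\beta}(u-U)
=\sum_{\alpha,\beta}\big(h^{\alpha\beta}(\p u)-h^{\alpha\beta}(\p U)\big)\p^2_{\alpha\beta}u .
\]
The right side is $O(|\p(u-U)|)$, and the operator on the left has propagation speed at most $1+Ca$. The data of
$u-U$ are supported in $\Sigma=\{x_1\le0,\ |x'|\ge R\}$. By the local energy inequality, $u=U$ wherever
$\operatorname{dist}(x,\Sigma)>(1+Ca)t$.

If $x'=0$ and $x_1\ge t-1$, then $\operatorname{dist}(x,\Sigma)^2\ge R^2+t^2-2t$. Choose $R^2=C_3/a$ with $C_3$ a large
constant. Since $T_*\ls a^{-1}$, the last quantity exceeds $(1+Ca)^2t^2$ for all $t\le T_*$. Hence
$\p_1^2u=\p_1q$ at all these points. So $\p_1^2u$ is unbounded on $[0,T_*)\times\R^n$, a contradiction.
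We conclude that $T_\ve\le T_*\ls a^{-1}$.

Finally,
\[
\|(\nabla u_0,u_1)\|_{H^{N,\mu}}\ls aR^{\mu+\frac{n-1}2}\approx a^{\frac{5-n-2\mu}4}.
\]
Taking $a$ to be a small multiple of $\ve^{4/(5-n-2\mu)}$ proves part (1).

\subsection{The threshold weight}

We adapt the argument of Zhou \cite{Zhou} to data with a long transversal tail. Let $n\in\{2,3\}$,
$\mu=\frac{n-1}2$ and $R\ge2$. Take
\[
u_0=0,\qquad u_1=c\,\ve\,(\ln R)^{-\frac12}\,\varphi(x_1)\,\psi(x'/R)\,\w{x'}^{1-n}.
\]
Since $\int_{|x'|\le R}\w{x'}^{1-n}dx'\approx\ln R$, condition \eqref{data} holds for a small constant $c$, and
\[
I_0:=\frac12\int u_1\,dx\approx\ve\,(\ln R)^{\frac12}.
\]
Suppose that the solution of $\square u=(\p_tu)^2$ exists on $[0,T+1]$. At time $t$ it is supported within distance
$t$ of the slab. The function $\bar u(t,x_1)=\int u\,dx'$ satisfies
\[
(\p_t^2-\p_1^2)\bar u=\int(\p_tu)^2\,dx'\ge0 .
\]
Put $I(s)=\bar u(s+1,s)$ for $0\le s\le T$. The backward characteristic triangle of the point $(s+1,s)$ contains
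$\{0\le x_1\le s,\ x_1\le t\le x_1+1\}$, and its base contains $[-1,0]$. By d'Alembert's formula,
\[
I(s)\ge I_0+\frac12\int_0^s\int_{x_1}^{x_1+1}\int(\p_tu)^2\,dx'\,dt\,dx_1 .
\]
Since $u=0$ on $\{t=x_1\}$, we have $I(x_1)=\int_{x_1}^{x_1+1}\int\p_tu\,dx'\,dt$. In this integral the support of $u$
lies in $|x'|\le2R+\sqrt{2x_1+1}$. The Cauchy--Schwarz inequality therefore gives, for some $c'>0$,
\[
I(s)\ge I_0+c'\int_0^s(R^2+x_1)^{-\frac{n-1}2}I(x_1)^2\,dx_1=:\tilde I(s).
\]
Thus $\tilde I'\ge c'(R^2+s)^{-\frac{n-1}2}\tilde I^2$ and $\tilde I(0)=I_0$. Integrating, we find
\begin{equation}\label{nec}
\ve\,(\ln R)^{\frac12}\int_0^T(R^2+s)^{-\frac{n-1}2}\,ds\le C .
\end{equation}

If $n=3$ and $T=R^3$, the left side of \eqref{nec} is at least $\ve(\ln R)^{3/2}$. So \eqref{nec} fails when
$\ln R=C_4\ve^{-2/3}$ with $C_4$ large. Hence $T_\ve\le R^3+1\le\exp(C\ve^{-2/3})$.

If $n=2$ and $T=R^2$, the left side is comparable to $\ve R(\ln R)^{1/2}$. So \eqref{nec} fails when
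$R=C_4\ve^{-1}|\ln\ve|^{-1/2}$ with $C_4$ large. Hence $T_\ve\le R^2+1\le C\ve^{-2}|\ln\ve|^{-1}$.
This completes the proof of Theorem \ref{thm3}.\qed

\end{document}
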